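\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\hi}{{\mathrm{hi}}}
\newcommand{\lo}{{\mathrm{lo}}}
\newcommand{\lin}{{\mathrm{lin}}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\we}{w_\epsilon}
\newcommand{\real}{{\mathbb R}}

\begin{document}

\title{Ultra-short pulses in absorbing nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an optical pulse of length $\eps$ injected into a half-line of
damped Lorentz medium with a Kerr nonlinearity. In the linear case we
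improve the $\eps^{1/2}$ error bound of Chung, Jones, Sch\"afer and Wayne
for the short pulse equation to the sharp bound $\eps^{3/4}$. In the
nonlinear case we prove that pulse profiles below a threshold independent
of $\eps$ generate global smooth solutions of the quasilinear Maxwell
system, and that the short pulse equation approximates these solutions
uniformly for all distances and times. No moment condition is imposed on
the pulse. To leading order, the relative $L^2$ error at distance $x$ is
$(\eps^2x)^{1/4}$ times an explicit multiple of the pulse area. For every
nonzero pulse below the threshold, this error tends to zero if and only if
$x=o(\eps^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}

The short pulse equation (SPE) was derived by Sch\"afer and Wayne
\cite{SW} for pulses that are too short to have a slowly varying envelope.
Related approximations for semilinear systems were justified by Alterman
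and Rauch \cite{AR}. Chung, Jones, Sch\"afer and Wayne \cite{CJSW}
considered a pulse of length $\eps$ injected into a medium whose
polarization is a damped oscillator. For a \emph{linear} medium they proved
that the SPE is accurate to $O(\eps^{1/2})$ for times $O(1/\eps)$. They
left the nonlinear case open.

The closest later result that we know is due to Pelinovsky and Schneider
\cite{PSch}. They replace Maxwell's equations by the model
$u_{tt}-u_{xx}+u+(u^3)_{xx}=0$ on the whole line and obtain an $O(\eps)$
error for times $T/\eps$. Their solutions are small, with a threshold that
may depend on $T$, and the data need, roughly, three square integrable
antiderivatives. Higher-order corrections have been studied formally and
numerically in \cite{KCS,Kurt}. For the SPE itself there are results on
well-posedness \cite{SSK,PSak}, on breaking of large pulses \cite{LPS}, and
on decay of small solutions with data in $\dot H^{-1}$
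\cite{Niizato,Okamoto}. Three questions about the problem of \cite{CJSW}
remain:
\begin{enumerate}
\item[(i)] What is the true size of the error in the linear case?
\item[(ii)] Does the nonlinear SPE describe the full initial-boundary value
problem, with resonance, damping and backscattering, when no moments of the
pulse are assumed to vanish?
\item[(iii)] At what distance does the approximation fail?
\end{enumerate}
We answer (i) for all amplitudes. We answer (ii) and (iii) for profiles
below one fixed threshold, which depends neither on $\eps$ nor on the
distance.

The mechanism behind the error is familiar from the theory of Sommerfeld's
precursor \cite{Brillouin,MS}: the medium absorbs the low frequencies of
the pulse, while the SPE retains them. The resulting decay is only
polynomial, as in the linear theory of \cite{CJR}, and it is too weak to
control the nonlinearity uniformly in $\eps$. We therefore combine it with
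dispersion. We use the Lorentz boost, following Klainerman
\cite{Klainerman}, and the scheme of Hayashi and Naumkin \cite{HN}, in which
energies grow slowly while the Fourier transform stays bounded. We obtain
the latter bound from frequency-localized masses, a tool used in another
setting by Ifrim and Tataru \cite{IT}. The additional difficulty here is
the backward wave. It is generated at all distances, returns to the
boundary, and has to be controlled without loss of derivatives.

Section \ref{sec:form} states the results and Section \ref{sec:lin} treats
the linear case. Section \ref{sec:glob} constructs the nonlinear solution,
and Section \ref{sec:comp} compares it with the SPE.

\section{Formulation of the initial-boundary value problem}\label{sec:form}

The field $u$ and the linear polarization $p$ satisfy, for $x>0$,
\begin{equation}\label{max}
u_{xx}=(u+p+\chi_3u^3)_{tt},\qquad p_{tt}+\Gamma p_t+\omega_0^2p=\chi_0u,
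\end{equation}
where $\Gamma,\omega_0,\chi_0>0$ and $\chi_3\in\real$ are fixed. The medium
is at rest until the pulse enters:
\begin{equation}\label{data}
u=p=0\quad\text{for }t\le0,\qquad u(0,t)=\eps U(t/\eps).
\end{equation}
Here $0<\eps\le1$, and $U\in C^\infty(\real)$ is real and supported in
$[0,1]$. We call $\bar U=\int U$ the area of the pulse. We put
\[
u(x,t)=\eps V(X,\phi),\quad X=\eps x,\quad \phi=\frac{t-x}{\eps},\quad
\mu=\frac{\chi_0}2,\quad \kappa=\frac{\chi_3}2,\quad \pa=\pa_\phi,
\]
and compare $V$ with the solution of the SPE
\begin{equation}\label{spe}
-2A_{X\phi}=\chi_0A+\chi_3(A^3)_{\phi\phi},\qquad A(0,\cdot)=U.
\end{equation}
By this we mean a function $A\in C([0,\infty);H^2)$ satisfying
\begin{equation}\label{speint}
A(X)=e^{-X\lambda_0}U-\kappa\int_0^Xe^{-(X-Y)\lambda_0}\,\pa A^3(Y)\,dY,
\end{equation}
where $e^{-X\lambda_0}$ is the unitary Fourier multiplier $e^{i\mu X/\xi}$
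and $\hat g(\xi)=\int e^{-i\xi\phi}g\,d\phi$. Norms are taken in $\phi$ at
fixed $X$, and $\|\cdot\|$ is the $L^2$ norm. The constants $C$, and those
implied by $\ls$ and $\approx$, depend only on
$\Gamma,\omega_0,\chi_0,\chi_3$ unless indicated otherwise.

\begin{proposition}\label{prop:lin}
Let $\chi_3=0$. For all $X>0$,
\begin{equation}\label{linup}
\|V-A\|_\infty\le C\min\{\eps^{3/4}X^{1/4}\|U\|_{L^1},\ X^{-1/2}\|U\|_{H^3}\}.
\end{equation}
In particular $|V-A|\le C\eps^{1/2}\|U\|_{H^3}$ at all distances and times.
If $\bar U\ne0$, there is $c_U>0$ such that
$\|V-A\|_\infty\ge c_U\eps^{3/4}X^{1/4}$ for $1\le X\le c_U/\eps$.
\end{proposition}

\begin{remark}\label{rem:old}
In \cite{CJSW} the field $V$ is compared with the solution of
$\tilde u_{xx}=\tilde u_{tt}+\chi_0\tilde u$, and with an SPE solution
evaluated at $\eps t$ in place of $\eps x$. We show in Section
\ref{sec:lin} that $\tilde u$ and $A(\eps t,\phi)$ both lie within
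$C\eps\|U\|_{L^1}$ of $A(\eps x,\phi)$. Hence both approximation results of
\cite{CJSW} hold with $\eps^{3/4}$ in place of $\eps^{1/2}$.
\end{remark}

The next two theorems are our main results.

\begin{theorem}\label{thm:glob}
There is $\delta_0>0$, depending only on $\Gamma,\omega_0,\chi_0,\chi_3$,
with the following property. If $\delta:=\|U\|_{H^{20}}\le\delta_0$ and
$0<\eps\le1$, then \eqref{max}--\eqref{data} has a unique global smooth
solution, \eqref{spe} has a unique global solution, and for all $X\ge0$
\begin{equation}\label{decay}
\|V\|_{W^{2,\infty}}+\|A\|_{W^{2,\infty}}\le C\delta(1+X)^{-1/2},\qquad
\|V\|\le C\delta,\qquad \|A\|=\|U\|.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:err}
With the same $\delta_0$, let $\delta=\|U\|_{H^{20}}\le\delta_0$.
\begin{enumerate}
\item[(a)] For $1\le X\le1/\eps$,
\[
\Big|\,\|V-A\|-c_*|\bar U|(\eps X)^{1/4}\Big|\le C\delta(\eps X)^{1/3},\qquad
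c_*=(2-\sqrt2)^{1/2}\Big(\frac{\chi_0\Gamma}{2\pi}\Big)^{1/4}.
\]
\item[(b)] Let $U\ne0$, $\eps_j\to0$ and $X_j\ge0$. Then
$\|(V-A)(X_j)\|\to0$ if and only if $\eps_jX_j\to0$. If
$\eps_jX_j\to\infty$, then $\|V(X_j)\|\to0$.
\item[(c)] For every $X_1\ge1$,
\[
\sup_{X\le X_1}\|V-A\|_\infty\le C(X_1)\delta\eps^{3/4},\qquad
\sup_{X\ge0}\|V-A\|_\infty\le C\delta\eps^{3/14}.
\]
If $\bar U\neq0$, the first bound is sharp: at each fixed $X\ge1$ we have
$\liminf_{\eps\to0}\eps^{-3/4}\|V-A\|_\infty>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\eps X=\eps^2x$, the SPE is accurate in $L^2$ exactly for
$x=o(\eps^{-2})$. This is far beyond the range $x=O(\eps^{-1})$ of its
derivation. Part (a) does not conflict with the $O(\eps)$ bound of
\cite{PSch}, which concerns $\Gamma=0$ and $\bar U=0$. The decay of $A$ does
not follow from \cite{Niizato,Okamoto}, because $U\notin\dot H^{-1}$ when
$\bar U\ne0$.
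\end{remark}

\section{Proof of the linear approximation result}\label{sec:lin}

Let $\chi(z)=\chi_0/(z^2+\Gamma z+\omega_0^2)$. For $\Re s\ge0$ define
\begin{gather*}
n(s)=\sqrt{1+\chi(s/\eps)},\quad k=sn,\quad \Lambda=k-s,\quad
\lambda=\Lambda/\eps^2,\quad \lambda_0=\mu/s,\\
\beta=(kk'-s)/\eps^2,\qquad \cM=e^{-X(\lambda-\lambda_0)},\qquad
d(\xi)=\Re\lambda(i\xi).
\end{gather*}
A prime on one of these functions of $s$ denotes $d/ds$. Each symbol also
stands for its Fourier multiplier, with $s=i\xi$. We write
$\hi=\{|\xi|\ge\eps\}$, $\lo=\{|\xi|<\eps\}$ and $\jx=(1+\xi^2)^{1/2}$. The
next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:sym}
The functions $n$, $1/n$ and $\lambda$ are holomorphic near $\{\Re s\ge0\}$
and at infinity. In this half-plane $\Re\lambda\ge0$, and
\begin{equation}\label{expand}
\lambda=\mu/s-\mu\Gamma\eps/s^2+O(\eps^2|s|^{-3})\qquad(|s|\ge\eps).
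\end{equation}
For $s=i\xi$, the symbols $n$, $1/n$, $\xi n'$, $\Lambda'$ and
$(\Lambda/n)'$ are bounded uniformly in $\eps$, and
\begin{gather}
d\approx\frac{\eps\xi^2}{(\eps+|\xi|)^4},\qquad
|\Lambda|+|\xi\Lambda'|+|\xi(\Lambda/n)'|\ls\eps^{3/2}d^{1/2}
\ls\min(\eps,|\xi|),\label{dbd}\\
|\beta|+|\lambda/n-\lambda_0|\ls d\ \text{ on }\hi,\qquad
|\beta|\ls(d/\eps)^{1/2}\ \text{ on }\lo,\label{bbd}\\
|\cM-1|+1_{\hi}|\xi\pa_\xi\cM|\ls\min(1,\eps X/\xi^2),\qquad
|\cM-1|\ls X/|\xi|.\label{Mbd}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:vdc}
If $\Phi$ is real and $C^2$ with $|\Phi''|\ge K>0$ on a compact interval
$I$, then
\[
\Big|\int_Ie^{i\Phi}g\Big|\ls K^{-1/2}\|g\|_{L^\infty(I)}
+\min\{K^{-1/2}\|g'\|_{L^1(I)},\ K^{-3/4}\|g'\|_{L^2(I)}\}.
\]
\end{lemma}

We apply Lemma \ref{lem:vdc} on dyadic intervals $I=\pm[\nu,2\nu]$, with
$\Phi=\xi\phi+\mu X/\xi$ and $K\approx X/\nu^3$.

We begin with the upper bound in Proposition \ref{prop:lin}. The Laplace
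transform gives $V=e^{-X\lambda}U$, so the error is
\[
E_\lin=(\cM-1)e^{-X\lambda_0}U.
\]
By \eqref{Mbd} and Lemma \ref{lem:vdc}, the convolution kernel acting on
$U$ is bounded by a constant times
\[
\int_{\lo}\Big(\frac X{|\xi|}\Big)^{1/4}d\xi
+\sum_{\nu=2^j\eps,\ j\ge0}X^{-1/2}\nu^{3/2}\min(1,\eps X/\nu^2)
\ls\eps^{3/4}X^{1/4}.
\]
For the second bound in \eqref{linup} we use
$|\hat U|+|\xi\hat U'|\ls\jx^{-2}\|U\|_{H^3}$. Every dyadic piece of $A$,
and every dyadic piece of $V$ in $\hi$, is then
$O(X^{-1/2}\nu^{3/2}\langle\nu\rangle^{-2}\|U\|_{H^3})$, which is summable.
On $\lo$ we have $d\gtrsim\xi^2$, so $\int_\lo e^{-Xd}\ls X^{-1/2}$. This
proves \eqref{linup}.

For the lower bound, note that $E_\lin$ is supported in $\phi\ge0$. Let
$X\ge1$ and $r=(\eps X)^{1/2}$, so that $\eps/r\le r$. Consider
$s=\eps+i\xi$ with $r\le\xi\le2r$ and $r$ small. There
\[
\Re(X\lambda_0)\le\mu,\qquad
X(\lambda-\lambda_0)=\mu\Gamma r^2/\xi^2+O(r),
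\]
and the Laplace transform of $U$ is $\bar U+O(r\|U\|_{L^1})$. Plancherel's
theorem on the line $\Re s=\eps$ gives
\begin{equation}\label{linlow}
\|e^{-\eps\phi}E_\lin\|\ge c_U(\eps X)^{1/4}\qquad(1\le X\le c_U/\eps).
\end{equation}
The left side is at most $\eps^{-1/2}\|E_\lin\|_\infty$, and the
proposition follows. \qed

We now verify Remark \ref{rem:old}. The function $\tilde u$ equals
$e^{-X\tilde\lambda}U$, where
$\tilde\lambda=\eps^{-2}(\sqrt{s^2+\eps^2\chi_0}-s)$ has nonnegative real
part. The frequencies $|\xi|\le2\eps\sqrt{\chi_0}$ contribute $O(\eps)$ to
the kernel of $\tilde u-A$. For the other frequencies $\tilde\lambda$ is
imaginary, $|\tilde\lambda''|\ge\chi_0|\xi|^{-3}$, and
$\tilde\lambda-\lambda_0$ and $\xi(\tilde\lambda-\lambda_0)'$ are
$O(\eps^2|\xi|^{-3})$. We apply Lemma \ref{lem:vdc} to the two kernels
separately if $\nu^3\le\eps^2X$, and to their difference otherwise. The
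total is $\sum_\nu X^{-1/2}\nu^{3/2}\min(1,\eps^2X/\nu^3)\ls\eps$.

Next let $T=\eps t=X+\eps^2\phi$ and $\|U\|_{L^1}=1$. The classical
formulas are
\[
A=U-U*\sqrt{\mu X/\phi}\,J_1(2\sqrt{\mu X\phi}),\qquad
A_X=-\mu\,U*J_0(2\sqrt{\mu X\phi}),
\]
with kernels supported in $\phi>0$. They show that $|A(T,\phi)-A(X,\phi)|$
is $O(\eps^2)$ for $\phi\le2$. For $\phi\ge2$, the bound
$|J_i(z)|\ls z^{-1/2}$ shows that it is both $O(T^{1/4}\phi^{-3/4})$ and
$O(\eps^2\phi^{3/4}T^{-1/4})$. The geometric mean of these is $\eps$. \qed

\section{Global existence of the nonlinear pulse}\label{sec:glob}

From now on
\[
w=1+X,\qquad \we=1+\eps X,\qquad \eta=10^{-4},\qquad D=\eps^2\pa_X-\pa.
\]
We use $X$ as the evolution variable. This requires a solution that is
defined for all $\phi$, so we first switch off the nonlinearity at large
times. Fix a smooth function $0\le\theta\le1$ which equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. For $\ell\ge1$, replace $\chi_3u^3$
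in \eqref{max} by $\chi_3\theta(\tau)u^3$, where
$\tau=\eps t/\ell=(X+\eps^2\phi)/\ell$. All estimates will be uniform in
$\ell$.

With the magnetic field and $p_t$ as additional unknowns, the truncated
problem is a quasilinear hyperbolic system. Its speeds are $0,0,\pm1/c$,
where
\[
c=(1+3\chi_3\eps^2\theta V^2)^{1/2}.
\]
The boundary condition determines the one incoming component, and the data
are compatible to all orders. We use the following classical facts, which
are obtained by iteration along characteristics (see \cite{LY}) and hold
while $c$ stays positive. Solutions of class $C^1$ are unique, obey finite
propagation speed, and are as smooth as the data. If a smooth solution
exists for $t\le t_1$, the same is true for nearby data, and the solution
depends continuously on the data in every $C^j$ norm.

Suppose that a smooth solution exists for $t\le2\ell/\eps$. The problem is
linear afterwards, so this solution is global. It vanishes for $\phi\le0$
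and satisfies
\begin{equation}\label{wave}
D^2V=k^2V+2\eps^2\pa^2N,\qquad N=\kappa\theta V^3,
\end{equation}
where $N$ is smooth and supported in $\{X\ge0,\ \phi\ge0,\ \tau\le2\}$.
Define the backward and forward waves by
\begin{align}
b(X)&=-\int_X^\infty e^{-(Y-X)(\lambda+2\eps^{-2}\pa)}n^{-1}\pa N(Y)\,dY,
\label{bdef}\\
a(X)&=e^{-X\lambda}(U-b(0))-\int_0^Xe^{-(X-Y)\lambda}n^{-1}\pa N(Y)\,dY.
\label{adef}
\end{align}
By Lemma \ref{lem:sym} and the Paley--Wiener theorem, these are Schwartz
functions of $\phi$ supported in $\phi\ge0$. They satisfy
\begin{equation}\label{abeq}
(D+k)a=-\eps^2n^{-1}\pa N,\qquad (D-k)b=\eps^2n^{-1}\pa N.
\end{equation}
Thus $a+b$ solves the linear problem \eqref{wave} with the given source $N$
and the same data, and so $V=a+b$. With $G=a-b$,
\begin{equation}\label{VG}
DV=-kG,\qquad DG=-kV-2\eps^2n^{-1}\pa N,\qquad \eps^2V_X=2\pa b-\Lambda G.
\end{equation}

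The system \eqref{abeq} loses a derivative, and its source is not
integrable in $X$ uniformly in $\eps$. We remove both defects by a
correction modelled on the Riemann invariants. Set
\[
q=\frac{c-1}{\eps^2},\qquad \rho=\frac12\int_0^V(c-1)\,dV,\qquad
r_+=a+\rho,\qquad r_-=b+\rho,
\]
where $\theta$ is held fixed in the integral. Let $O_j$ denote any function
$g(\tau,\eps V)V^j$, where $g$ is smooth, independent of $\eps$ and $\ell$,
and zero for $\tau\ge2$. Then $q=O_2$, $N=O_3$ and $\rho=\eps^2O_3$. Since
$D\tau=0$ and $\pa\tau=\eps^2/\ell$,
\begin{gather*}
2Dr_\pm=cDV\pm DG,\qquad 2\pa r_\pm=c\pa V\pm\pa G+\eps^4\ell^{-1}O_3,\\
2\eps^2\pa N=(c^2-1)\pa V+\eps^4\ell^{-1}O_3.
\end{gather*}
We insert \eqref{VG} and use $k=\pa+\Lambda$ and $n^{-1}\pa=\pa-\Lambda/n$.
The terms containing $\pa V$ and $\pa G$ cancel, and we obtain
\begin{equation}\label{Peq}
\begin{gathered}
P_\pm r_\pm=F_\pm,\qquad P_\pm=\eps^{-2}(D\pm k)\pm q\pa,\\
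F_\pm=\pm\Lambda(\eps^{-2}\rho+n^{-1}N)-\tfrac12q\Lambda G+\eps^2\ell^{-1}O_3.
\end{gathered}
\end{equation}
The Lorentz boost is $L=t\pa_x+x\pa_t=X\pa_X+\phi D$. It satisfies
$[D,L]=\pa$, and $[g,L]=g'D$ for a multiplier $g(s)$. Commuting $L$ with
\eqref{Peq} and substituting
$Dr_\pm=\eps^2F_\pm\mp kr_\pm\mp\eps^2q\pa r_\pm$ in the term $k'Dr_\pm$
gives
\begin{equation}\label{Leq}
P_\pm Lr_\pm=LF_\pm\pm k'F_\pm-\beta r_\pm-k'(q\pa r_\pm)\pm qDr_\pm
\mp(Lq)\pa r_\pm.
\end{equation}

For an interval $J$ of values of $X$, we measure solutions and sources by
\begin{align*}
\cE_J(z)&=\sup_J\|z\|+\|d^{1/2}z\|_{L^2(J;L^2)},\\
\cS_J(F)&=\inf\{\|g_1\|_{L^1(J;L^2)}+\|g_2\|_{L^2(J;L^2)}:\ F=g_1+d^{1/2}g_2\}.
\end{align*}
Our bootstrap hypothesis is that $\delta$ is small and that, for
$0\le X\le2\ell$,
\begin{equation}\label{H}
\begin{gathered}
\|V\|_{W^{2,\infty}}\le\delta^{1/2}w^{-1/2},\qquad
\sum_{j\le20}\cE_{[0,X]}(\pa^jr_\pm)\le\delta^{1/2}w^\eta,\\
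\cE_{[0,X]}(Lr_\pm)\le\delta^{1/2}w^\eta\we^{1/4}.
\end{gathered}
\end{equation}
We shall prove these bounds with $C\delta$ in place of $\delta^{1/2}$. Until
the end of the proof of Lemma \ref{lem:point} we assume \eqref{H} and
$X\le2\ell$. Note that $O_j$, $b$ and $r_-$ vanish for $X\ge2\ell$.

We use the Moser inequalities \cite{Majda} in the form
\begin{equation}\label{moser}
\begin{gathered}
\|O_j\|_{H^{20}}\ls\|V\|_\infty^{j-1}\|V\|_{H^{20}},\\
\|[\pa^i,q]g\|\ls\|\pa q\|_\infty\|g\|_{H^{i-1}}+\|q\|_{H^i}\|g\|_\infty.
\end{gathered}
\end{equation}
On the support of $O_j$ we have $\ell^{-1}\ls w^{-1}$, and $L\tau=X/\ell$
and $\phi\pa\tau$ are bounded. The chain rule therefore gives
\begin{equation}\label{chain}
\|QO_j\|\ls\|V\|_\infty^{j-1}(\|QV\|+\|V\|)\qquad
\text{for }Q=L,\ \phi\pa,\ \eps^2w\pa_X.
\end{equation}
Since $V=r_++r_--2\rho$, absorbing the terms in $\rho$ shows that
$\|V\|_{H^{20}}\ls\delta^{1/2}w^\eta$ and
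$\|LV\|\ls\delta^{1/2}w^\eta\we^{1/4}$. Hence
\begin{equation}\label{coef}
\begin{gathered}
\|q\|_{W^{2,\infty}}\ls\delta w^{-1},\qquad
\|q\|_{H^{20}}\ls\delta w^{\eta-1/2},\qquad
\|Lq\|\ls\delta w^{\eta-1/2}\we^{1/4},\\
\|O_3\|_{H^{20}}\ls\delta w^{\eta-1},\qquad \|LO_3\|\ls\delta w^{\eta-3/4}.
\end{gathered}
\end{equation}

Our first lemma records the effect of absorption.

\begin{lemma}\label{lem:abs}
The function $y=|\hat a|+|\hat b|$ satisfies
\begin{gather}
\|\jx^{17}y\|_{L^2(\hi)}\ls\delta w^\eta(\eps w)^{\eta-1},\qquad
X\|d\,y\|_{L^2(\hi)}\ls\delta w^{2\eta},\label{A1}\\
\|y\|_{L^2(\lo)}\ls\delta\eps^{3/4}(X+\eps)^{-1/4},\qquad
\|\jx^2d^{1/2}y\|\ls\delta w^\eta(X+\eps)^{-1/2},\label{A2}\\
\|y\|_{L^1(\lo)}\ls\delta w^{-1/2},\qquad
\|\xi y\|_{L^1(\lo)}\ls\delta w^{2\eta-1}.\label{A3}
\end{gather}
Moreover $\|\hat b\|_{L^2(\lo)}\ls\delta\eps^{5/4}w^{\eta-3/4}$.
\end{lemma}

\begin{proof}
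By \eqref{bdef} and \eqref{adef}, $y\ls e^{-Xd}|\hat U|+|\xi|\Theta$, where
\[
\Theta=\int_0^\infty e^{-|X-Y|d}|\hat N(Y)|\,dY.
\]
The term $e^{-Xd}|\hat U|$ obeys \eqref{A1}--\eqref{A3}. This follows from
$|\hat U|\le\delta$, from $e^{-Xd}\ls e^{-(X+\eps)d}$, and from
$e^{-Xd}\ls\jx^2/\we$ on $\hi$. For $1/2\le\gamma\le1-\eta$, Minkowski's
inequality and \eqref{coef} give
\[
\|\jx^{20}d^\gamma\Theta\|\ls\delta\int_0^\infty|X-Y|^{-\gamma}(1+Y)^{\eta-1}dY
\ls\delta w^{\eta-\gamma}.
\]
Recall that $d\approx\eps/\xi^2$ on $\hi$ and $d\approx\xi^2/\eps^3$ on
$\lo$. The choice $\gamma=1-\eta$ gives \eqref{A1}, and $\gamma=1/2$ gives
\eqref{A2}. The choices $\gamma=2/3$ and $\gamma=1-\eta$, with the
Cauchy--Schwarz inequality, give \eqref{A3}.

It follows that $\|V\|\ls\delta^{1/2}w^\eta(\eps w)^{-1/4}$, by \eqref{H}
if $\eps w\le1$ and by \eqref{A1}--\eqref{A2} otherwise. Hence
$\|N\|\ls\delta\eps^{-1/4}w^{\eta-5/4}$. The last claim follows from
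\[
\|\hat b\|_{L^2(\lo)}\ls\eps^{3/2}\int_X^\infty(Y-X)^{-1/2}\|N(Y)\|\,dY.
\qedhere
\]
\end{proof}

Since $X+\eps\ge\eps w$, these estimates and \eqref{dbd} imply
\begin{equation}\label{LamG}
\eps^{3/2}\|d^{1/2}y\|\ls\delta\eps w^{\eta-1/2},\qquad
\|\Lambda G\|_\infty\ls\delta w^{2\eta-1}.
\end{equation}
For the second bound we used $|\Lambda|\ls\eps$ on $\hi$ and
$|\Lambda|\ls|\xi|$ on $\lo$.

\begin{lemma}\label{lem:en}
Let a vector $z$ of Schwartz functions satisfy $P_\pm z=F+F_0$, with
$\|F_0\|\ls\delta w^{-1}\|z\|$. In the minus case assume that $z=0$ for
large $X$. Then, in the plus and the minus case respectively,
\begin{align*}
\cE_{[0,X]}(w^{-\eta/2}z)&\ls\|z(0)\|+\cS_{[0,X]}(w^{-\eta/2}F),\\
\cE_{[X,\infty)}(w^{\eta/2}z)&\ls\cS_{[X,\infty)}(w^{\eta/2}F).
\end{align*}
\end{lemma}

\begin{proof}
We have $P_+=\pa_X+\lambda+q\pa$ and
$P_-=\pa_X-\lambda-(2\eps^{-2}+q)\pa$. Write $F=g_1+d^{1/2}g_2$, pair the
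equation with $z$, and integrate by parts. For small $\delta$ this gives
\[
\pm\frac d{dX}\|z\|^2+\|d^{1/2}z\|^2\le\frac\eta w\|z\|^2
+2\|g_1\|\|z\|+\|g_2\|^2.
\]
Multiply by $w^{\mp\eta}$ and integrate.
\end{proof}

\begin{lemma}\label{lem:back}
The backward wave satisfies
\begin{gather}
\|r_-\|_{H^2}+\|b\|_{H^2}\ls\delta\eps^{3/2}w^{\eta-1/2},\label{B1}\\
\|b\|_{W^{2,\infty}}\ls\delta w^{-1/2},\qquad
\|\pa r_-\|_\infty\ls\delta w^{2\eta-4/5}.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:en} to $z=(\pa^jr_-)_{j\le2}$, placing the commutators
with $q\pa$ in $F_0$. The first term of $F_-$ has the form $d^{1/2}g_2$
with $\|g_2\|_{H^2}\ls\delta\eps^{3/2}w^{\eta-1}$. By \eqref{A2}, the other
two terms have $H^2$ norm $O(\delta\eps^{3/2}w^{\eta-1}(X+\eps)^{-1/2})$.
Hence
$\cS_{[X,\infty)}(w^{\eta/2}\pa^jF_-)\ls\delta\eps^{3/2}w^{3\eta/2-1/2}$.
This proves \eqref{B1}, since $b=r_--\eps^2O_3$.

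Interpolation between \eqref{B1} and \eqref{A1}, with weights $2/5$ and
$3/5$, cancels the powers of $\eps$ and gives
$\|\jx^{11}\hat b\|_{L^2(\hi)}\ls\delta w^{2\eta-4/5}$. Together with
\eqref{A3} and $\|\pa\rho\|_\infty\ls\delta w^{-3/2}$, this yields
\eqref{B2}.
\end{proof}

\begin{lemma}\label{lem:top}
The second and third bounds in \eqref{H} hold with $C\delta$ in place of
$\delta^{1/2}$.
\end{lemma}

\begin{proof}
Call a source $F$ \emph{admissible} if
$\cS_{[0,\infty)}(w^{\eta/2}F)\ls\delta$. Bounded multipliers preserve
admissibility, and each of the following conditions implies it:
\begin{enumerate}
\item[(1)] $\|F\|\ls\delta w^{-1.01}$;
\item[(2)] $F=d^{1/2}g$ with $\|g\|\ls\delta w^{-2/3}$;
\item[(3)] $\|F\|\ls\delta w^{-1}\|d^{1/2}g\|$ with
$\cE_{[0,X]}(g)\ls w^{1/3}$.
\end{enumerate}
For (3), use the Cauchy--Schwarz inequality on dyadic intervals of $w$.

We first treat the derivatives of order $j\le20$. The source $\pa^jF_\pm$
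is admissible. Its first term is of type (2) and its last is of type (1).
By \eqref{moser}, \eqref{coef} and \eqref{LamG}, the middle term is a sum
of types (3) and (1); recall that $G=r_+-r_-$. Next,
\[
\|[\pa^j,q]\pa r_\pm\|\ls\delta w^{-1}\|r_\pm\|_{H^{20}}
+\delta w^{\eta-1/2}\|\pa r_\pm\|_\infty.
\]
The first part goes into $F_0$. In the minus case the second part is of
type (1), by \eqref{B2}. Lemma \ref{lem:en} gives
\begin{equation}\label{topm}
\cE_{[0,\infty)}(w^{\eta/2}\pa^jr_-)\ls\delta.
\end{equation}
Now $r_+=V+2\rho-r_-$, so $\|r_+(0)\|_{H^{20}}\ls\delta$ and
$\|\pa r_+\|_\infty\ls w^{-1/2}$. In the plus case the second part is
therefore $O(\delta w^{\eta-1})$, and Lemma \ref{lem:en} gives
\begin{equation}\label{topp}
\cE_{[0,X]}(w^{-\eta/2}\pa^jr_+)\ls\delta w^{\eta/2}.
\end{equation}

We turn to \eqref{Leq} and show that $LF_\pm$ is admissible. For
$g=\Lambda$ or $g=\Lambda/n$,
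\[
L(gO_3)=gLO_3+g'\pa O_3-g'\eps^2\pa_XO_3.
\]
The first two terms are of type (2), by \eqref{dbd} and \eqref{coef}. By
\eqref{VG}, \eqref{LamG} and \eqref{B1} we have
$\|\eps^2V_X\|\ls\delta w^{\eta-1/2}$, so \eqref{chain} shows that the third
is of type (1). Next,
\[
L(q\Lambda G)=(Lq)\Lambda G+q\Lambda LG+q\Lambda'\pa(nV+2\eps^2n^{-1}N).
\]
The middle term is of type (3). The other two are of type (1), by
\eqref{dbd}, \eqref{coef} and \eqref{LamG}. Finally, $\ell^{-1}LO_3$ is of
type (1). The term $k'F_\pm$ is admissible because $k'$ is bounded.

Consider the last three terms of \eqref{Leq}. By \eqref{Peq},
$\|Dr_\pm\|\ls\|\pa r_\pm\|+\delta w^{\eta-1}$. In the plus case these
terms therefore have norm $O(\delta w^{\eta-1}\we^{1/4})$. In the minus
case they are of type (1) by Lemma \ref{lem:back}, the largest being
\[
\|Lq\|\,\|\pa r_-\|_\infty\ls\delta w^{3\eta-21/20}.
\]
For the remaining term, \eqref{bbd} gives $\beta r_\pm=d^{1/2}g_\pm$ with
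\[
\|g_\pm\|\ls\|d^{1/2}r_\pm\|+\eps^{-1/2}\|\hat r_\pm\|_{L^2(\lo)}.
\]
By \eqref{topm} and the last claim of Lemma \ref{lem:abs}, $\beta r_-$ is
admissible. By \eqref{topp} and \eqref{A2},
$\cS_{[0,X]}(w^{-\eta/2}\beta r_+)\ls\delta w^{\eta/2}+\delta(\eps X)^{1/4}$.

Lemma \ref{lem:en} now gives $\cE_{[0,\infty)}(Lr_-)\ls\delta$. Although
$L$ is not tangent to the boundary, at $X=0$ we have
\[
Lr_+-Lr_-=\phi DG=-\phi\,(kU+2\eps^2\kappa n^{-1}\pa U^3).
\]
The right side involves only the data and has norm $O(\delta)$. Hence
$\|Lr_+(0)\|\ls\delta$, and Lemma \ref{lem:en} gives
$\cE_{[0,X]}(Lr_+)\ls\delta w^\eta\we^{1/4}$.
\end{proof}

It remains to improve the first bound in \eqref{H}. For this we study the
profile $f(X,\xi)=e^{-i\mu X/\xi}\hat a(X,\xi)$.

\begin{lemma}\label{lem:prof}
We have
\begin{equation}\label{prof}
\|\jx^{17}f\|_{L^2(\hi)}\ls\delta w^\eta\we^{-3/4},\qquad
\|\xi\pa_\xi f\|_{L^2(\hi)}\ls\delta w^{2\eta}\we^{1/4}.
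\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:top} if $\eps w\le1$, and from
\eqref{A1} otherwise. For the second, \eqref{abeq} gives
\begin{equation}\label{La}
La=-(X\lambda+\phi k)a-(X+\eps^2\phi)n^{-1}\pa N.
\end{equation}
Since $\xi n'$ is bounded,
$\|\phi n^{\pm1}\pa g\|+\|g\|\approx\|\phi\pa g\|+\|g\|$. Thus \eqref{VG}
and \eqref{chain} imply, for small $\delta$, that
$\|\phi\pa V\|\ls\|\phi DG\|+\|V\|$. The function
$\eps^2\phi DG=\eps^2LG-X(D+\pa)G$ has norm $O(\delta w^{1+\eta})$. By
\eqref{chain} again, $\eps^2\|\phi\pa N\|\ls\delta w^\eta$. So the last
term of \eqref{La} has norm $O(\delta w^\eta)$, and
\[
\|\pa_\xi(\xi n\hat a)-X\lambda\hat a\|\ls\delta w^\eta\we^{1/4}.
\]
We divide by $n$ and replace $\lambda/n$ by $\lambda_0$, using \eqref{bbd}
and the second bound in \eqref{A1}. This proves the claim, because
$|\xi\pa_\xi f|=|\xi\pa_\xi\hat a-X\lambda_0\hat a|$.
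\end{proof}

To remove the powers $w^\eta$ we use the fact that the frequency $\xi$
travels along the ray $\phi/X=\mu/\xi^2$. If
$\psi(v)=\mathrm{const}+\int e^{i\zeta v}\check\psi(\zeta)\,d\zeta$ with
$\check\psi$ a Schwartz function, put
$[\psi]=\int|\zeta|^{2/3}|\check\psi|\,d\zeta$. The next lemma is proved in
Appendix \ref{app:osc}.

\begin{lemma}\label{lem:ray}
Let $X\ge1$, $g\in H^1$ and $f_g=e^{-i\mu X/\xi}\hat g$. Let $m$ be the
multiplier $\psi(\mu/\xi^2)$. Then
\[
\|m\pa g-\psi(\phi/X)\pa g\|\ls[\psi]X^{-1/3}
\big(\|g\|_{H^1}+\|\xi f_g'\|_{L^2(\real\setminus0)}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:point}
For $|\xi|\ge\eps$,
\begin{equation}\label{point}
|\hat a(X,\xi)|\ls\delta|\xi|^{-3/4}\jx^{-3}.
\end{equation}
If $X\ge1$, $\nu\ge\eps$, and $|g|+|\xi g'|\le1$ on $I=\pm[\nu,2\nu]$, then
\begin{equation}\label{dyad}
\Big|\int_Ie^{i\xi\phi}g\hat a\,d\xi\Big|
\ls\delta X^{-1/2}\nu^{3/4}\langle\nu\rangle^{-3}.
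\end{equation}
\end{lemma}

\begin{proof}
Since $|\hat a|$ is even, it suffices to consider $\xi_0\ge\eps$. Put
\[
R=\max(\xi_0,1/\xi_0),\qquad
\varpi=\xi_0^{3/2}\langle\xi_0\rangle^6\ls R^8,\qquad X_0=4R^{1/(6\eta)}.
\]
The Sobolev inequality on $[\xi_0,2\xi_0]$ and \eqref{prof} give
\[
\varpi|\hat a(X,\xi_0)|^2\ls\delta^2w^{3\eta}\we^{-1/2}R^{-1/2}.
\]
This proves \eqref{point} if $X\le X_0$ or $\eps X\ge X^{6\eta}$. In the
remaining case, every $Y\in[X_0,X]$ satisfies $R\le Y^{6\eta}$ and
$\eps\le Y^{6\eta-1}$. Hence $\xi_0\ge2\eps$, and
$\|a(Y)\|_{H^1}+\|\xi\pa_\xi f(Y)\|_{L^2(\hi)}\ls\delta Y^{4\eta}$.

Let $[Y_1,Y_2]\subset[X_0,X]$ with $Y_2\le2Y_1$. Fix a nonzero
$\psi_0\in C_c^\infty(-\frac12,\frac12)$ with $0\le\psi_0\le1$, and put
\[
h=Y_1^{-1/8},\qquad v_0=\mu/\xi_0^2,\qquad
\psi(v)=\psi_0\Big(\frac{v-v_0}{hv_0}\Big),\qquad m=\psi(\mu/\xi^2).
\]
Then $\int m\approx h\xi_0$, $\|\psi'\|_\infty\ls R^2/h$ and
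$[\psi]\ls(R^2/h)^{2/3}$. The support of $m$ lies in $\hi$, within
$O(h\xi_0)$ of $\pm\xi_0$. On this support, \eqref{prof} shows that
\begin{equation}\label{osc}
\big||\hat a(Y,\xi)|^2-|\hat a(Y,\xi_0)|^2\big|\ls\delta^2Rh^{1/2}Y^{8\eta}.
\end{equation}
Since $d\ge0$, equation \eqref{abeq} gives
\[
\frac12\frac d{dY}\langle ma,a\rangle\le\langle N,m\pa a\rangle
+\langle\Lambda n^{-1}N,ma\rangle.
\]
Let $a_1$ be $a$ with its Fourier transform multiplied by a smooth cutoff
that vanishes on $\lo$ and equals $1$ for $|\xi|\ge2\eps$. By \eqref{B1},
$\|\pa(a-a_1)\|+\|\pa(V-a_1)\|\ls\delta\eps Y^\eta$. Lemma \ref{lem:ray},
applied to $a_1$, therefore lets us replace $m\pa a$ by $\psi(\phi/Y)\pa V$.
The $L^2$ error is $O(\delta[\psi]Y^{4\eta-1/3}+\delta\eps Y^\eta)$. The
resulting main term is small, because
\[
\Big|\int\theta\psi(\phi/Y)V^3\pa V\Big|
=\frac14\Big|\int\pa\big(\theta\psi(\phi/Y)\big)V^4\Big|
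\ls\Big(\frac{R^2}{hY}+\eps^2\Big)\delta^2Y^{2\eta-1}.
\]
With $\|N\|\ls\delta Y^{\eta-1}$ and $|\Lambda|\ls\eps\le Y^{-1/3}$, we
conclude that
\[
\frac d{dY}\langle ma,a\rangle\le C\delta^2R^2h^{-2/3}Y^{5\eta-4/3}.
\]
Integrate over $[Y_1,Y_2]$, divide by $\int m$, and use \eqref{osc} at both
ends. This yields
\begin{align*}
\varpi|\hat a(Y_2,\xi_0)|^2-\varpi|\hat a(Y_1,\xi_0)|^2
&\le C\delta^2R^8\big(R^3Y_1^{5\eta-1/8}+RY_1^{8\eta-1/16}\big)\\
&\le C\delta^2Y_1^{74\eta-1/16}\le C\delta^2Y_1^{-1/20}.
\end{align*}
Summation over $Y_1=2^jX_0$ proves \eqref{point}.

We now prove \eqref{dyad}. By the Cauchy--Schwarz inequality and
\eqref{prof}, the integral is $O(T_1)$. By Lemma \ref{lem:vdc},
\eqref{prof} and \eqref{point}, it is also $O(T_2+T_3)$. Here $T_2$ is the
right side of \eqref{dyad}, and
\[
T_1=\delta X^\eta\we^{-3/4}\nu^{1/2}\langle\nu\rangle^{-17},\qquad
T_3=\delta X^{2\eta-3/4}\we^{1/4}\nu^{5/4}.
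\]
It remains to note that
\[
\min(T_1,T_3)\le T_1^{1/4}T_3^{3/4}
\le\delta X^{2\eta-9/16}\nu^{17/16}\langle\nu\rangle^{-17/4}\ls T_2.
\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:glob}. Sum \eqref{dyad} over
$\nu=2^j\eps$, with $g$ a multiple of $\xi^i$ and $i\le2$. Together with
\eqref{A3} and \eqref{B2}, this gives
$\|V\|_{W^{2,\infty}}\ls\delta w^{-1/2}$ for $X\ge1$. For $X\le1$ the same
bound follows from Lemma \ref{lem:top}. So, if $\delta_0$ is small,
\eqref{H} implies itself with all right sides halved.

Fix $\eps$ and $\ell$. Let $\Sigma$ be the set of $\sigma\in[0,1]$ for
which the truncated problem with profile $\sigma U$ has a smooth solution
satisfying \eqref{H}. It contains $0$. It is open, because the solution
depends continuously on $\sigma$ on the compact set
$0\le x\le t\le2\ell/\eps$, and then so do the norms in \eqref{H}, by
\eqref{bdef} and \eqref{adef}. It is also closed. Indeed, \eqref{H} keeps
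$c$ near $1$ and, with the equations, bounds the solutions in $C^4$ on that
set. A limit of such solutions is a classical solution, hence smooth, and
it satisfies \eqref{H} by continuity. Therefore $1\in\Sigma$.

For $\eps t\le\ell$ the truncated solution solves
\eqref{max}--\eqref{data}, so this problem has a global smooth solution.
Let $\ell\to\infty$ along a sequence for which $b(0)$ converges weakly. By
\eqref{adef}, $a(X)$ converges weakly in $H^{20}$ for every $X$. In the
limit $V=a+b$, and \eqref{adef} holds with $N=\kappa V^3$. The bounds on
$\|V\|_{W^{2,\infty}}$ and $\|V\|_{H^{20}}$ persist, as do \eqref{A2},
\eqref{LamG}, \eqref{B1}, \eqref{prof}, \eqref{point} and \eqref{dyad}.
From now on $V$, $a$ and $b$ denote these limits. Since
$\langle\pa N,V\rangle=0$,
\begin{equation}\label{bal}
\frac12\frac d{dX}\|a\|^2+\|d^{1/2}a\|^2
=-\langle N,\pa b\rangle+\langle\Lambda n^{-1}N,a\rangle
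=O(\delta^2\eps w^{-5/4}).
\end{equation}
In particular $\|V\|\ls\delta$.

Finally, let $\eps\to0$. We have $|\lambda|\ls1/|\xi|$, so $a(X)$ is
equicontinuous in $X$ when tested against functions whose Fourier
transforms have compact support in $\real\setminus0$. Along a subsequence,
$a(X)$ and $V(X)$ thus converge weakly in $H^{20}$ to some $A(X)$, for
every $X$. The convergence is locally uniform in $\phi$, so $N$ converges
weakly to $\kappa A^3$, and \eqref{adef} becomes \eqref{speint}. The $L^2$
energy identity for \eqref{speint} gives $\|A\|=\|U\|$ and uniqueness. The
limit vanishes for $\phi<0$ and inherits the decay in \eqref{decay}. It
also satisfies \eqref{dyad} for every $\nu>0$, and
\begin{equation}\label{Aprof}
\|A\|_{H^{20}}+\|\xi\pa_\xi(e^{-i\mu X/\xi}\hat A)\|_{L^2(\real\setminus0)}
\ls\delta w^{2\eta}.
\end{equation}
This completes the proof of Theorem \ref{thm:glob}. \qed

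\section{Comparison of the short pulse equation with Maxwell's equations}
\label{sec:comp}

We now prove Theorem \ref{thm:err}. The leading error comes from applying
the linear attenuation $\cM$ to the \emph{nonlinear} solution $A$. We write
\[
V-A=E+Z+b,\qquad E=(\cM-1)A,\qquad Z=a-\cM A.
\]
With $W=\kappa(V^2+VA+A^2)$, equations \eqref{speint} and \eqref{adef} give
$Z(0)=-b(0)$ and
\[
Z_X+\lambda Z=-\pa\big(W(Z+E+b)\big)+\kappa(\cM-1)\pa A^3+\Lambda n^{-1}N.
\]
By \eqref{decay} and the inequality
$\|\pa g\|_{L^4}^2\le3\|g\|\|\pa^2g\|_\infty$, we have
$\|W\|_{W^{2,\infty}}\ls\delta^2w^{-1}$ and
$\|\pa W\|_{H^1}\ls\delta^2w^{-1/2}$. The $H^1$ energy estimate and
\eqref{B1} give, for small $\delta_0$,
\begin{gather}
\frac d{dX}\|Z\|_{H^1}\le\frac1{8w}\|Z\|_{H^1}+C\cR,\qquad
\|Z(0)\|_{H^1}\ls\delta\eps^{3/2},\label{Zeq}\\
\cR=w^{-1/2}\|E\|_\infty+w^{-1}\|\pa E\|_{H^1}+\|(\cM-1)\pa A^3\|_{H^1}
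+\delta\eps w^{\eta-1}.\notag
\end{gather}
We also note from \eqref{speint} that
\begin{equation}\label{duh}
A=e^{-X\lambda_0}U+\pa B,\qquad \|\hat B\|_\infty+\|B\|\ls\delta X.
\end{equation}

We begin with bounded distances $X\le X_1$, and let constants depend on
$X_1$. By \eqref{Mbd},
\[
\|(\cM-1)\pa g\|_{H^1}\ls\eps^{3/4}\big(\|\hat g\|_{L^\infty(-1,1)}+\|g\|\big).
\]
We apply this to $g=B$, $A$ and $A^3$. Since $E=E_\lin+(\cM-1)\pa B$,
Proposition \ref{prop:lin} gives $\|E\|_\infty+\cR\ls\delta\eps^{3/4}$.
Gronwall's inequality then yields
\begin{equation}\label{short}
\|V-A-E_\lin\|_{H^1}\le C(X_1)\delta\eps^{3/4}.
\end{equation}
This proves the first bound in (c). Its sharpness follows from
\eqref{linlow}, because
\[
\eps^{-1/2}\|V-A\|_\infty\ge\|e^{-\eps\phi}(V-A)\|
\ge c_U(\eps X)^{1/4}-C(X_1)\delta\eps^{3/4}.
\]

Next let $1\le X\le1/\eps$. By \eqref{Mbd},
$\|(\cM-1)\pa g\|_{H^1}\ls(\eps X)^{1/2}\|g\|$. We apply \eqref{dyad} to $A$
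with the multiplier $\cM-1$ on $\hi$, and the Cauchy--Schwarz inequality on
$\lo$. This gives
\[
\|E\|_\infty\ls\delta\eps^{1/2}
+\delta X^{-1/2}\sum_\nu\nu^{3/4}\min(1,\eps X/\nu^2)
\ls\delta X^{-1/2}(\eps X)^{3/8}.
\]
Thus $\cR\ls\delta w^{-1}(\eps w)^{3/8}$ on all of $[0,1/\eps]$. Since
$3/8>1/8$, Gronwall's inequality applied to \eqref{Zeq} gives
\begin{equation}\label{Zbd}
\|Z\|_{H^1}\ls\delta(\eps w)^{3/8}\qquad(0\le X\le1/\eps).
\end{equation}
Together with \eqref{decay}, this shows that for all $X\ge0$
\[
\|V-A\|_\infty\ls\delta\min\{(\eps w)^{3/8},w^{-1/2}\}\le\delta\eps^{3/14},
\]
which completes the proof of (c).

By \eqref{Zbd} and \eqref{B1}, it suffices to prove (a) with $E$ in place
of $V-A$. Fix $X\in[1,1/\eps]$, and put $r^2=\mu\Gamma\eps X$ and
$\cM_0=e^{-r^2/\xi^2}$. On $\hi$, \eqref{expand} and \eqref{dbd} give, for
some $c_0>0$,
\[
|\cM-\cM_0|\ls X\eps^2|\xi|^{-3}e^{-c_0\eps X/\xi^2}\ls\eps^{1/2}.
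\]
On $\lo$, \eqref{duh} gives $|\hat A|\ls\delta$. Hence
$\|E-(\cM_0-1)A\|\ls\delta\eps^{1/2}$.

Let $m=(1-\cM_0)^2$. Then $m=\psi(\mu/\xi^2)$ with
$\psi(v)=\psi_1(\Gamma\eps Xv)$, where $\psi_1(v)=(1-e^{-v})^2$ for $v\ge0$
and $\psi_1$ is extended so that $\psi_1-1$ is a Schwartz function. Thus
$[\psi]+\|\psi'\|_\infty\ls(\eps X)^{2/3}$. We use Lemma \ref{lem:ray} and
\eqref{Aprof}, and integrate by parts in $\int\psi(\phi/Y)A^3\pa A$. For
$Y\ge1$ this gives
\[
\Big|\frac d{dY}\langle mA,A\rangle\Big|=2|\kappa\langle A^3,m\pa A\rangle|
\ls\delta^2(\eps X)^{2/3}Y^{2\eta-4/3},
\]
which is integrable in $Y$. At $Y=1$, \eqref{duh} shows that
$|\hat A|^2=\bar U^2+O(\delta^2(|\xi|+\xi^2))$. Moreover
$\int m(|\xi|+\xi^2)\,d\xi\ls r^2$. The identity
$\int_0^\infty(1-e^{-r^2/\xi^2})\,d\xi=\sqrt\pi\,r$ implies
\[
\frac1{2\pi}\int_\real m\,d\xi=\frac{(2-\sqrt2)\,r}{\sqrt\pi}
=c_*^2(\eps X)^{1/2}.
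\]
Therefore
\[
\|(\cM_0-1)A(X)\|^2=c_*^2\bar U^2(\eps X)^{1/2}+O(\delta^2(\eps X)^{2/3}).
\]
Taking square roots proves (a).

Finally we prove (b). If $\eps_jX_j\to0$, the error tends to zero. For
$X_j\ge1$ this follows from (a). For $X_j\le1$ it follows from
\eqref{short} and the bound $\|E_\lin\|\ls\delta\eps^{1/4}$, which comes
from \eqref{Mbd}. For the converse, let $R\ge1$. By \eqref{A2} and
\eqref{point}, the frequencies outside $\eps\le|\xi|\le R$ contribute at
most $C\delta^2(\eps+R^{-6})$ to $\|a\|^2$. On the remaining frequencies
$2d\ge c_0\eps/R^2$. Hence \eqref{bal} and \eqref{B1} give
\[
\|V(X)\|^2\le e^{-c_0\eps X/R^2}\|U\|^2
+C\delta^2R^{-6}\big(1-e^{-c_0\eps X/R^2}\big)+C\delta^2\eps.
\]
Choose $R$ so that $C\delta^2R^{-6}\le\|U\|^2/2$. If $\eps_jX_j$ is bounded
below along a subsequence, then $\limsup\|V(X_j)\|<\|U\|=\|A(X_j)\|$ along
it, so the error does not tend to zero. If $\eps_jX_j\to\infty$, we let
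$j\to\infty$ and then $R\to\infty$, and find that $\|V(X_j)\|\to0$. \qed

\section{Conclusion}

For a linear Lorentz medium we have found the exact order of the error of
the short pulse approximation. For a Kerr medium and small profiles we have
proved the nonlinear approximation statement left open in \cite{CJSW}, at
all distances and without moment conditions. We have also computed the
leading term of the error and shown that absorption ends the validity of
the SPE at distances of order $\eps^{-2}$.

Large pulses, for which the SPE can break \cite{LPS}, are not covered. Our
constants are not claimed to be uniform as $\Gamma\to0$. The Sobolev index
$20$ and the exponents $1/3$ and $3/14$ have not been optimized.

\appendix

\section{Bounds on the refractive index}

We prove Lemma \ref{lem:sym}. Put $z=s/\eps$. The poles of $\chi$ lie in
$\Re z<0$. For $\Re z\ge0$ we have
\[
\Im\chi(z)=-\frac{\chi_0(\Gamma+2\Re z)\,\Im z}{|z^2+\Gamma z+\omega_0^2|^2},
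\]
and $\chi>0$ if $z$ is real. So $1+\chi$ avoids $(-\infty,0]$ on the closed
half-plane and tends to $1$ at infinity. Consequently $n=1+H(z)$, where $H$
is independent of $\eps$ and holomorphic near that half-plane and at
infinity, and $\Re n\approx|n|\approx1$. At infinity,
\[
H(z)=\mu z^{-2}-\mu\Gamma z^{-3}+O(z^{-4}).
\]
Hence $|H^{(j)}(z)|\ls(1+|z|)^{-2-j}$ for $j=0,1$, and
$\lambda=\eps^{-1}zH(z)$ satisfies \eqref{expand}. For $z=i\omega$,
\[
\eps d=-\omega\,\Im n=-\frac{\omega\,\Im\chi}{2\Re n}
\approx\frac{\omega^2}{(1+|\omega|)^4}.
\]
The maximum principle gives $\Re\lambda\ge0$ in the half-plane. The
boundedness statements and \eqref{dbd} now follow from $\Lambda=sH$ and
$\Lambda'=H+zH'$.

Next, $\beta=(2\eps)^{-1}(z^2\chi)'$ and $|(z^2\chi)'|\ls|z|(1+|z|)^{-3}$.
Thus $|\beta|\ls\eps|\xi|(\eps+|\xi|)^{-3}$, which gives the bounds on
$\beta$. The expansion of $H$ shows that on $\hi$
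\[
|\lambda-\lambda_0|+|\xi(\lambda-\lambda_0)'|+|\lambda_0(n-1)|
\ls\eps/\xi^2\approx d.
\]
For all $\xi\neq0$ we have $|\lambda-\lambda_0|\ls1/|\xi|$, and
$1/|\xi|\le\eps/\xi^2$ on $\lo$. Since $|\cM|=e^{-Xd}$, we obtain
\eqref{bbd} and \eqref{Mbd}. \qed

\section{Details on the oscillatory integrals}\label{app:osc}

Lemma \ref{lem:vdc} is a form of van der Corput's lemma. Let $\xi_*\in I$
minimize $|\Phi'|$, so that $|\Phi'(\xi)|\ge K|\xi-\xi_*|$. For
$\xi\ge\xi_*$ put $\Psi(\xi)=\int_\xi^{\max I}e^{i\Phi}$. The first and
second derivative tests give
\[
|\Psi(\xi)|\ls\min\{K^{-1/2},(K|\xi-\xi_*|)^{-1}\},
\]
and so $\|\Psi\|_{L^2}\ls K^{-3/4}$. The integral over $\xi\ge\xi_*$ equals
$\Psi(\xi_*)g(\xi_*)+\int\Psi g'$, which obeys the stated bound. The other
part of $I$ is treated in the same way. \qed

We now prove Lemma \ref{lem:ray}. Let $B_g$ denote the sum of the two norms
on its right side, and put $g_1=i\xi f_g$. Since $g_1/\xi\in L^2$, the
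function $g_1$ vanishes at $0$ from both sides. Hence
$\|g_1\|_{H^1(\real)}\ls B_g$. By Minkowski's inequality it suffices to
treat $\psi(v)=e^{i\zeta v}$, with $|\zeta|^{2/3}$ in place of $[\psi]$.
With $h=\zeta/X$, the Fourier transform of the difference is
\[
e^{i\mu X(1/\xi+h/\xi^2)}g_1(\xi)-e^{i\mu X/(\xi-h)}g_1(\xi-h).
\]
The two phases differ by $\mu Xh^2/(\xi^2(\xi-h))$. The modulus of this
expression is therefore at most
\[
|g_1(\xi-h)-g_1(\xi)|
+\min\Big\{2,\frac{\mu Xh^2}{\xi^2|\xi-h|}\Big\}|\xi||f_g(\xi)|.
\]
The first term has $L^2$ norm $O(\min(1,|h|)B_g)$, which is
$O(|h|^{2/3}B_g)$. For $|\xi|\le2|h|$ the second term is
$O(|h|^{2/3}|\xi|^{1/3}|f_g|)$. For $|\xi|\ge2|h|$ it is
$O((Xh^2)^{1/3}|f_g|)$, because $\min(2,v)\ls v^{1/3}$. Since $X\ge1$, the
total is $O((Xh^2)^{1/3}B_g)=O(|\zeta|^{2/3}X^{-1/3}B_g)$. \qed

\end{document}
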